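\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Topological-holomorphic field theories: universal aspects]{Quantization of topological-holomorphic field theories: universal aspects}
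\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anomalies of topological-holomorphic field theories on $\RR^m\times\CC^n$ are given by formulas, indexed by Feynman graphs, that apply to all theories at once. Formulas of this kind make up a dg Lie algebra. We prove that for every $n$ it is quasi-isomorphic to Kontsevich's graph complex $\GC_m$, and that the heat kernel anomaly on $\RR^m\times\CC^n$ corresponds, to all loop orders, to the anomaly on $\RR^m$. It follows that Wess--Zumino consistency determines the entire anomaly, up to a change of scheme, from its one-loop term when $m=0$ and from its two-loop term when $m=1$. When $m=2$, universal quantizations form a torsor for the Grothendieck--Teichm\"uller group. When $m\geq 3$ there is only one, except for a one-loop parameter when $m\equiv 3 \bmod 4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
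\tableofcontents

\section{Introduction}

Gwilliam, Rabinovich, and Williams \cite{GRW} showed that topological-holomorphic field theories (THFTs) on $\RR^m\times\CC^n$ are finite at one loop, and have no one-loop anomaly when $m\geq1$. Their argument never looks at the Lie algebra or the interaction of the theory, and one of their aims was to find out how much of quantization can be understood at this level of generality. A good deal has been learned since. THFTs are finite to all orders \cite{Wan,WW}. The anomaly vanishes at odd loop orders when $m=1$ and at all orders when $m\geq2$ \cite{BG,WW}. For $m\leq 1$ it is an infinite collection of Feynman integrals tied together by quadratic identities \cite{BGKWY,GKW}.

These results concern one particular regularization, and they leave two questions open. When there is an anomaly, how much new information does each loop order carry? When there is none, how many different ways are there to quantize?

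We answer both questions for formulas that, like those of \cite{GRW}, apply uniformly to all theories. Such a formula assigns to each graph an arbitrary linear rule for integrating polynomials in the loop momenta. The formulas make up a dg Lie algebra $\GC_{m,n}$, whose Maurer--Cartan elements are the consistent quantum master equations and whose degree zero elements are the changes of renormalization scheme. For $n=0$ it is Kontsevich's graph complex $\GC_m$. For $n>0$ it is far larger, since the rules for a single graph form an infinite-dimensional space. Our main result, Theorems~\ref{thm:main} and~\ref{thm:anomaly}, is that this makes no difference.

\begin{thm*}
For all $m$ and $n$, the dg Lie algebras $\GC_{m,n}$ and $\GC_m$ are quasi-isomorphic, compatibly with loop order. The quasi-isomorphism takes the heat kernel anomaly on $\RR^m\times\CC^n$ to the heat kernel anomaly on $\RR^m$.
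\end{thm*}

The precise statement needs some preparation, so we begin with its consequences.

\subsection*{Holomorphic theories}

This case includes the holomorphic twists of four-dimensional supersymmetric gauge theories. The anomaly on $\RR^0$ is the BV Laplacian, which has one loop, and we obtain an analogue of the Adler--Bardeen theorem.

\begin{thm*}
Every consistent universal quantum master equation on $\CC^n$ is obtained from the heat kernel equation by a substitution $\hbar\mapsto c\hbar$ and a change of scheme. The one-loop term determines $c$.
\end{thm*}

Budzik, Gaiotto, Kulp, Wu, and Yu found evidence, through three loops on $\CC^2$, that the quadratic identities determine the higher integrals from the first \cite{BGKWY}. Infinite families of graphs have since been computed \cite{GWW,LLC}. The theorem establishes this principle for all graphs and all $n$, up to change of scheme.

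\subsection*{One topological direction}

This case includes five-dimensional Chern--Simons theory and the sigma models of Poisson vertex algebras. The anomaly on $\RR$ is the difference between the Moyal and Poisson brackets.

\begin{thm*}
Every consistent universal quantum master equation on $\RR\times\CC^n$ is obtained from the heat kernel equation by a substitution $\hbar^2\mapsto c\hbar^2$ and a change of scheme. For every $n$, the two-loop heat kernel anomaly is nontrivial and spans $H^1(\GC_{1,n})$.
\end{thm*}

Khan recently found a Poisson vertex algebra whose quantization is obstructed by a two-loop anomaly on $\RR\times\CC$ \cite{Kha}. The theorem shows that the class responsible has a counterpart in every dimension, and that no independent class appears at any higher order. Proposition~\ref{prp:twoloop} gives a closed formula for it.

\subsection*{Two or more topological directions}

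Four-dimensional Chern--Simons theory and the Kapustin twist have $m=2$.

\begin{thm*}
Homotopy classes of universal quantizations of THFTs on $\RR^2\times\CC^n$ form a torsor for the Grothendieck--Teichm\"uller group $\mathrm{GRT}_1$. For $m\geq3$ there is exactly one class, unless $m\equiv3 \bmod 4$, in which case there is a single free parameter, at one loop.
\end{thm*}

Thus quantization on $\RR^2\times\CC^n$ has the same ambiguity as the choice of a Drinfeld associator. The parameter for $m\equiv 3\bmod 4$ generalizes the shift of the level in Chern--Simons theory.

\subsection*{Earlier work and scope}

For $n=0$, the use of graph complexes to classify universal constructions is due to Kontsevich \cite{Kon}; see \cite{Wil,Dol,Mor}. We use Willwacher's computations of $H(\GC_m)$, and we claim nothing new in that case. Our theorem resembles the shift of dimension for oriented graph complexes \cite{Wil2,Ziv}, although the complexes are different. The contracting homotopy of Section~\ref{sec:main} is a relative of the usual treatment of bivalent vertices. Section~\ref{sec:anomaly} builds on the momentum space integrals of \cite{BGKWY}, on the use of compactified Schwinger spaces in \cite{Wan}, and on the Pfaffian form of \cite{BHP,BH}. The new ingredient is a de Rham model for loop momenta, which maps to both $\GC_{m,n}$ and $\GC_m$.

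We work with translation-invariant theories on flat space, and with the master equation in its local form \cite{Li,GKW}. For the relation between the anomaly integrals and the effective actions of \cite{Cos} we refer to \cite{Li,Wan,WW}. Our results classify universal formulas. A nontrivial class may still vanish on a particular theory, and we do not decide when it does.

\subsection*{Notations and conventions}

We set $d=m+n$, grade cohomologically, and use the Koszul sign rule.

A \emph{graph} is finite and connected and has at least one edge. Multiple edges and tadpoles are allowed, and isomorphisms act on half-edges. External legs are not part of the graph. A \emph{subgraph} $\gamma\subset\Gamma$ is a graph formed by a proper subset of the edges, and $\Gamma/\gamma$ is the result of contracting it. We write $E_\Gamma$ for the set of edges, $C_\Gamma$ for the real $1$-chains, $H_\Gamma\subset C_\Gamma$ for the cycles, and $\ell=\dim H_\Gamma$ for the loop order. The boundary map $\partial$ identifies $B_\Gamma=C_\Gamma/H_\Gamma$ with the $0$-chains of total weight zero. We often omit the subscript.

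For a finite-dimensional real vector space $U$, let $\cO(U)$ and $\Omega(U)$ be the polynomial functions and polynomial differential forms on $U\otimes\CC^n$. Let $\Lambda(U)$ be the forms with constant coefficients, so that $\Omega(U)=\cO(U)\otimes\Lambda(U)$. Thus $\cO(C)$ consists of polynomials in edge momenta $k_e$, and $\cO(B)$ of polynomials in the vertex momenta $p=\partial k$.

The line $\Det(U)$ is the complexified top exterior power of $U$, in degree $-\dim U$. We identify orientations of $H_\Gamma$ with integral generators of $\Det(H_\Gamma)$. The line $\Det(E)^{-1}$ is spanned by the product of anticommuting symbols $\varepsilon_e$ of degree one, for $e\in E$.

\section{Definitions and examples}

\subsection{Classical theories}

Let $V$ be a finite-dimensional graded vector space with a nondegenerate pairing, such that the resulting Poisson bracket on $\mathrm{Sym}(V^*)$ has degree $1-d$. Let $\Loc(V)$ be the space of formal power series in a $V$-valued field on $\CC^n$ whose terms are holomorphic differential polynomials with constant coefficients, modulo total derivatives and constants.

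A term of order $r$ is the same as its \emph{amplitude}: a graded symmetric polynomial, valued in $(V^*)^{\otimes r}$, in momenta $q_1,\dots,q_r\in\CC^n$ with sum zero. Gluing two amplitudes along one leg defines a bracket $\{-,-\}$ of degree $1-d$.

Let $I\in\Loc(V)$ have degree $d$. If we substitute a field in $\Omega^\bullet(\RR^m)\,\widehat\otimes\,\Omega^{0,\bullet}(\CC^n)\otimes V$ and integrate against $\dd^nz$, we get an interaction of ghost number zero. Its classical master equation is $\{I,I\}=0$. The translation-invariant THFTs of \cite{GRW} arise in this way, with $Q^{hol}$ given by the quadratic part of $I$.

\subsection{Graphs with coefficients}

We use a variant of the hyperoperads of \cite{GK}.

\begin{dfn}
A \emph{coefficient system} $\cK$ assigns a cochain complex $\cK(\Gamma)$ to each graph, functorially in isomorphisms, together with natural cochain maps
\[
\circ\colon\cK(\Gamma/\gamma)\otimes\cK(\gamma)\to\cK(\Gamma).
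\]
These maps must be associative for nested subgraphs, and graded commutative for subgraphs with no common vertex.
\end{dfn}

Let $G(\cK)=\prod_{[\Gamma]}\cK(\Gamma)^{\Aut\Gamma}$, with the product
\[
(x\circ y)(\Gamma)=\sum_{\gamma\subset\Gamma}x(\Gamma/\gamma)\circ y(\gamma).
\]
The associator $(x\circ y)\circ z-x\circ(y\circ z)$ is a sum over pairs of disjoint subgraphs, so it is graded symmetric in $y$ and $z$. The commutator of $\circ$ is therefore a Lie bracket. It adds loop orders.

The first example is the orientation system
\[
o_d(\Gamma)=\Det(E_\Gamma)^{-1}\otimes\Det(H_\Gamma)^{\otimes d},
\]
a line in degree $|E_\Gamma|-d\ell$. Its composition comes from the decomposition $E_\Gamma=E_{\Gamma/\gamma}\sqcup E_\gamma$ and the exact sequence $0\to H_\gamma\to H_\Gamma\to H_{\Gamma/\gamma}\to0$.

The second example consists of all rules for integrating out loop momenta. For any pair of vector spaces $H\subset C$, set
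\[
\cD(C,H)=\Hom_{\cO(C/H)}\big(\cO(C),\cO(C/H)\big),\qquad \cD(\Gamma)=\cD(C_\Gamma,H_\Gamma).
\]
Suppose that a linear map $b\colon C'\to C$ restricts to an isomorphism $H'\to H$. Then $\cO(C')=\cO(C)\otimes_{\cO(C/H)}\cO(C'/H')$, and extension of scalars gives a \emph{base change} map
\[
b^*\colon\cD(C,H)\to\cD(C',H').
\]
For a subgraph $\gamma$, base change applies to the restriction of chains $r\colon(C_\Gamma,H_\gamma)\to(C_\gamma,H_\gamma)$ and to the contraction $c\colon(C_\Gamma/H_\gamma,H_\Gamma/H_\gamma)\to(C_{\Gamma/\gamma},H_{\Gamma/\gamma})$. We define $D'\circ D''$ as the composite
\begin{equation}\label{eq:comp}
\cO(C_\Gamma)\xrightarrow{\ r^*D''\ }\cO(C_\Gamma/H_\gamma)\xrightarrow{\ c^*D'\ }\cO(B_\Gamma).
\end{equation}
In words, one integrates over the loops of $\gamma$ and then over the remaining loops. Associativity follows from the functoriality of base change. The operators of disjoint subgraphs act on different tensor factors of $\cO(C_\Gamma)$, so they commute.

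\subsection{Universal operations}

Let $\mu\in G(o_d\otimes\cD)$ be the element supported on the graph with two vertices and one edge $e$, where it equals $\varepsilon_e\otimes\mathrm{id}$. It has degree one, and $\mu\circ\mu=0$ because the symbols $\varepsilon_e$ anticommute.

\begin{dfn}
The dg Lie algebra $\GC_{m,n}$ is the part of $G(o_{m+n}\otimes\cD)$ of positive loop order, with differential $\delta=[\mu,-]$. We write $\GC_m=\GC_{m,0}$.
\end{dfn}

The definition makes sense for every integer $m$. When $n=0$ we have $\cD=\CC$, so $\GC_m$ is Kontsevich's complex of connected graphs of positive loop order, with tadpoles and all valences allowed.

An element of $o_d(\Gamma)\otimes\cD(\Gamma)$ acts on functionals $F_v\in\Loc(V)$, one for each vertex, by the usual Feynman rules. Attach legs of $F_v$ to the half-edges at $v$ in all possible ways, and contract along the edges with the inverse pairing. The remaining legs have momenta $q$, which inject a total momentum $p_v(q)$ at $v$. The product of the amplitudes is a polynomial on the space $\{(k,q):\partial k=p(q)\}$, and the element of $\cD(\Gamma)$ turns it into a polynomial in $q$. Momenta are even, so the line $o_d(\Gamma)$ accounts for the signs just as it does for $n=0$ \cite{Wil,Mor}.

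In this way $x\in G(o_d\otimes\cD)$ defines a vector field on $\Loc(V)[d][[\hbar]]$,
\[
I\longmapsto x[I]=\sum_{[\Gamma]}\frac{\hbar^{\ell}}{|\Aut\Gamma|}\,x(\Gamma)(I,\dots,I).
\]
For homogeneous $x$, finitely many graphs contribute at each order in $\hbar$. We have $\mu[I]=\frac12\{I,I\}$. By \eqref{eq:comp} and the Leibniz rule, $x\circ y$ acts as the derivative of $x$ along $y$.

\begin{rmk}
These vector fields, for all $V$, determine $x$. Given $\Gamma$, take a conjugate pair of fields $\phi_a,\phi_{a'}$ for each edge $\{a,a'\}$, and a further pair $\psi_v,\psi_v^*$ for each vertex. Evaluate the polarization of $x$ on the functionals $F_v=\psi_v\prod_{a\in v}\partial^{J_a}\phi_a$. The term containing only the $\psi_v$ is a nonzero multiple of $x(\Gamma)$ applied to a monomial in the $k_e$, and every monomial occurs. Hence an identity between such operations holds for all field contents exactly when it holds in $G(o_d\otimes\cD)$.
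\end{rmk}

\subsection{Master equations and quantizations}

\begin{dfn}
A \emph{universal anomaly} on $\RR^m\times\CC^n$ is a Maurer--Cartan element of $\GC_{m,n}$, that is, an element $\alpha$ of degree one with $(\mu+\alpha)\circ(\mu+\alpha)=0$. Its \emph{quantum master equation} is
\begin{equation}\label{eq:qme}
\tfrac12\{I,I\}+\alpha[I]=0,\qquad I\in\Loc(V)^d[[\hbar]].
\end{equation}
Two universal anomalies are \emph{equivalent} if $\mu+\alpha'=e^{\mathrm{ad}\,g}(\mu+\alpha)$ for some $g\in\GC_{m,n}$ of degree zero.
\end{dfn}

The Maurer--Cartan equation says that the left side of \eqref{eq:qme} is annihilated by its own linearization. This is the Wess--Zumino consistency condition, and graph by graph it gives the quadratic identities of \cite{BGKWY,GKW}.

An equivalence is a change of scheme. The time-one flow of $g$ adds local counterterms of order at least $\hbar$ to $I$. For every $V$, it is a bijection from the solutions of one master equation to those of the other.

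\begin{dfn}
A \emph{universal quantization} for $\alpha$ is an element $e^g$ with $e^{\mathrm{ad}\,g}\mu=\mu+\alpha$. The quantizations $e^g$ and $e^ge^{\delta y}$, for $y$ of degree $-1$, are called \emph{homotopic}.
\end{dfn}

A universal quantization sends every classical THFT to a solution of \eqref{eq:qme}. On a classical solution we have $(\delta y)[I]=\pm\{I,y[I]\}$, so homotopic quantizations differ by a canonical change of fields. The stabilizer of $\mu$ consists of the exponentials of cocycles. Hence homotopy classes of universal quantizations, if any exist, form a torsor for $\exp H^0(\GC_{m,n})$.

\subsection{The heat kernel anomaly}\label{sec:heat}

Let $m\geq0$. After rescaling coordinates, the heat kernel and the propagator of \cite{GRW} at time $t$ are the two components of the form
\[
e^{-z\cdot u-|y|^2}\,\dd^nu\,\dd^my,\qquad u=\bar z/t,\quad y=x/\sqrt t,
\]
on $\RR^m\times\CC^n\times(0,\infty)$, up to a constant. The anomaly integral of a graph is defined as follows \cite{BGKWY,GKW,Wan,WW}. Place this form on each edge and $e^{p_v\cdot z_v}\dd^nz_v$ on each vertex but one, which is fixed at the origin. Insert a polynomial $f(u)$, which records the holomorphic derivatives on the edges. Then integrate over the positions and over the Schwinger space
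\[
S_\Gamma=(0,\infty)^{E_\Gamma}/\text{scaling}.
\]

The position integrals are Gaussian and factor over the $d$ coordinates. We recall their values. Let $\kappa_t\colon B\to C$ be the section of $\partial$ whose image is orthogonal to $H$ for the metric $\sum t_ek_e^2$. It gives the currents in an electrical network with resistances $t_e$; compare \cite{LLC}. Together these sections form a map $\kappa\colon S_\Gamma\times(B\otimes\CC^n)\to C\otimes\CC^n$. Let $\vol$ be a constant form on $C\otimes\CC^n$ that restricts to the integral volume form on $H\otimes\CC^n$.

The cochain $(t_eu_e)$ is a coboundary, so $u=\kappa_t(w)$ with $w=\partial u$. The holomorphic part of the integrand is therefore $\pm e^{z\cdot(p-w)}\dd z\,\dd w\wedge\kappa^*(f\vol)$, and the Gaussian integral replaces $w$ by $p$.

For a real coordinate, put $s_e=\sqrt{t_e}$. The vector $(y_e)$ ranges over the Euclidean orthogonal complement of $sH=\{(s_ek_e):k\in H\}$. Integrating the Gaussian Thom form of $C$ over this complement gives the Euler form of $sH$. This is the Pfaffian form of \cite{BHP}; see \cite{BH}. Explicitly, let
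\[
\Pf_\Gamma\in\Omega^\ell_{S_\Gamma}\otimes\Det(H)
\]
be the pullback, along $s\mapsto sH$, of the Chern--Weil Euler form of the tautological bundle on the Grassmannian of $\ell$-planes in $C$. It is $1$ for $\ell=0$ and zero for odd $\ell$.

Absorbing a constant per loop into $\hbar$, we arrive at the following formula, which we take as the definition.

\begin{dfn}
The \emph{heat kernel anomaly} $\alpha_{m,n}\in\GC_{m,n}$ is supported on the graphs with $|E_\Gamma|=d\ell+1$, where
\begin{equation}\label{eq:alpha}
\alpha_{m,n}(\Gamma)\colon f\longmapsto\int_{S_\Gamma}\Pf_\Gamma^{\,m}\wedge\,\kappa^*(f\vol).
\end{equation}
\end{dfn}

In Section~\ref{sec:anomaly} we fix the orientations, and we prove that the integrals converge and satisfy the Maurer--Cartan equation.

\section{A de Rham model for loop momenta}\label{sec:model}

The most naive way to evaluate an undecorated graph on local functionals is to route the external momenta through it by some section $B\to C$. There is no need to prefer one section, because the space of sections is contractible. To exploit this, we replace functions of momenta by differential forms. Set
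\[
\cR(\Gamma)=\Hom_{\Omega(B_\Gamma)}\big(\Omega(C_\Gamma),\Omega(B_\Gamma)\big),
\]
the complex of graded $\Omega(B_\Gamma)$-linear maps, with differential the commutator with the de Rham differential. We denote this differential by $\dd$. Base change and the composition \eqref{eq:comp} are defined as before, with $\Omega$ in place of $\cO$. They make $\cR$ a coefficient system, which is related to both $\CC$ and $\cD$.

\begin{lmm}\label{lmm:poincare}
The cohomology of $\cR(\Gamma)$ is $\CC$, in degree zero. The class of a cocycle $R$ of degree zero is the constant $R(1)$.
\end{lmm}

\begin{proof}
A splitting $C=B\oplus H$ identifies $\cR(\Gamma)$ with $\Hom_\CC(\Omega(H),\Omega(B))$ as a complex. Apply the polynomial Poincar\'e lemma to both arguments.
\end{proof}

Let $\cR'\subset\cR$ consist of the elements of negative degree and the cocycles of degree zero. It is closed under composition. Define $\pi\colon\cR'\to\CC$ by $\pi(R)=R(1)$. This is a map of coefficient systems, and both $\pi$ and the inclusion $\cR'\subset\cR$ are quasi-isomorphisms on each graph.

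\begin{lmm}\label{lmm:berezin}
There is a natural isomorphism of graded vector spaces
\[
\cD(\Gamma)\otimes\Det(H_\Gamma)^{\otimes n}\otimes\Lambda(C_\Gamma)\cong\cR(\Gamma).
\]
Base change acts on the three factors separately, and by pullback on the last.
\end{lmm}

\begin{proof}
Since $\Lambda(C)$ is free of finite rank over $\Lambda(B)$, we have
\[
\cR(\Gamma)=\cD(\Gamma)\otimes\Hom_{\Lambda(B)}(\Lambda(C),\Lambda(B)).
\]
Identify $\Det(H)^{\otimes n}$ with the top exterior power of $H\otimes\CC^n$. Contraction with a nonzero element $\nu$ of this line is a $\Lambda(B)$-linear map $\iota_\nu\colon\Lambda(C)\to\Lambda(B)$, the Berezin integral along the fibers. In a splitting $C=B\oplus H$ one sees that the pairing $\iota_\nu(\eta\wedge\omega)$ is perfect over $\Lambda(B)$. The isomorphism sends $D\otimes\nu\otimes\eta$ to the map $f\omega\mapsto D(f)\,\iota_\nu(\eta\wedge\omega)$. This formula commutes with extension of scalars.
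\end{proof}

In particular the lowest degree of $\cR(\Gamma)$ is $-n\ell$. Projection onto that degree is a cochain map
\[
\rho\colon\cR(\Gamma)\to\cD(\Gamma)\otimes\Det(H_\Gamma)^{\otimes n},
\]
where the target has zero differential. Loop orders add under composition, so only the lowest components of two factors contribute to the lowest component of their composite. Moreover $\iota_{\nu'}\iota_{\nu''}=\iota_{\nu'\wedge\nu''}$. Hence $\rho$ gives a map of coefficient systems
\[
\rho\colon o_m\otimes\cR\to o_{m+n}\otimes\cD .
\]
This is where the dimension shifts from $m$ to $m+n$.

The element $\mu=\varepsilon_e\otimes\mathrm{id}$ is defined for all these systems, and both $\pi$ and $\rho$ preserve it. Let $\fr$ and $\fr'$ be the parts of $G(o_m\otimes\cR)$ and $G(o_m\otimes\cR')$ of positive loop order. They are dg Lie algebras with differential $\dd+\delta$, where $\delta=[\mu,-]$.

\section{There are no new classes}\label{sec:main}

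We can now state the first half of the main result.

\begin{thm}\label{thm:main}
For every integer $m$ and every $n\geq0$, the maps of dg Lie algebras
\[
\GC_m\xleftarrow{\ \pi\ }\fr'\xrightarrow{\ \rho\ }\GC_{m,n}
\]
are quasi-isomorphisms in each loop order.
\end{thm}

\subsection{Some reductions}

Fix $\ell\geq1$. The complex $\fr$ is bigraded by the number of edges and the degree in $\cR$. The differential $\delta$ raises the first grading and $\dd$ raises the second. In total degree $j$ we have $|E_\Gamma|\leq j+(m+n)\ell$, so only finitely many graphs and bidegrees occur. Both spectral sequences of the double complex therefore converge.

Taking invariants under the finite groups $\Aut\Gamma$ is exact. So Lemma~\ref{lmm:poincare} shows that $\pi\colon\fr'\to\GC_m$ and $\fr'\subset\fr$ are quasi-isomorphisms. For the same reason $\rho\colon\fr\to\GC_{m,n}$ is surjective. It remains to prove that its kernel is acyclic, and by the other spectral sequence it suffices to do this for $\delta$ alone.

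Call an edge \emph{inner} if it is not a tadpole and neither of its endpoints is univalent. Write $c_e\colon C_\Gamma\to C_{\Gamma/e}$ for the contraction of an edge that is not a tadpole.

\begin{lmm}\label{lmm:delta}
For $x\in\fr$,
\[
(\delta x)(\Gamma)=-\sum_{e\ \mathrm{inner}}\varepsilon_e\,c_e^*\,x(\Gamma/e).
\]
\end{lmm}

\begin{proof}
We have $\delta x=\mu\circ x-(-1)^{|x|}x\circ\mu$. The second term, with its sign, is $-\sum\varepsilon_ec_e^*x(\Gamma/e)$, summed over all edges that are not tadpoles. The first term is a sum over the subgraphs $\gamma$ for which $\Gamma/\gamma$ has one edge and two vertices. Such a subgraph is obtained by deleting a univalent vertex and its edge $e$. Then $\gamma\cong\Gamma/e$, and the contribution is $+\varepsilon_ec_e^*x(\Gamma/e)$. These contributions cancel the edges that are not inner.
\end{proof}

\subsection{The contracting homotopy}

The algebra $\Lambda(C_\Gamma)$ is the tensor product, over the edges, of the exterior algebras $\Lambda_e$ on the $n$ components of $\dd k_e$. Let $\Lambda_e^+$ be the part of positive degree. Then
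\[
\Lambda(C_\Gamma)=\bigoplus_{M\subset E_\Gamma}\ \bigotimes_{e\in M}\Lambda_e^+.
\]
By Lemma~\ref{lmm:berezin}, each $x\in\fr$ has corresponding components $x(\Gamma,M)$. We call the edges in $M$ \emph{marked}. The kernel of $\rho$ consists of the elements with $x(\Gamma,\emptyset)=0$ for all $\Gamma$.

A form pulled back along $c_e$ does not involve $\dd k_e$. So $\delta$ never contracts a marked edge:
\begin{equation}\label{eq:marked}
(\delta x)(\Gamma,M)=-\sum_{e\ \mathrm{inner},\ e\notin M}\varepsilon_e\,c_e^*\,x(\Gamma/e,M).
\end{equation}

\begin{prp}
The complex $(\ker\rho,\delta)$ is acyclic.
\end{prp}

\begin{proof}
Call a half-edge \emph{good} if it belongs to a marked edge and its vertex is not univalent. Let $N(\Gamma,M)$ be the number of good half-edges. Since $\ell\geq1$, no edge has two univalent endpoints. Hence $N\geq1$ whenever $M\neq\emptyset$.

Contracting an unmarked inner edge merges two vertices of valence at least two into a vertex of valence at least two. It therefore preserves the set of good half-edges, and multiplication by $N$ commutes with $\delta$.

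Let $a$ be a good half-edge at a vertex $v$. Form $\Gamma^a$ by detaching $a$ from $v$, attaching it to a new vertex $w$, and joining $v$ to $w$ by a new unmarked edge $e_0$. This subdivides the edge containing $a$. Subdivision of chains is a map
\[
\sigma_a\colon C_\Gamma\to C_{\Gamma^a}
\]
that is an isomorphism on cycles. Base change along $\sigma_a$ sets the momentum entering at $w$ to zero. It fixes $\dd k_e$ for each old edge $e$, so it preserves the component $M$. Define
\[
(hx)(\Gamma,M)=-\sum_{a\ \mathrm{good}}\frac{\partial}{\partial\varepsilon_{e_0}}\,\sigma_a^*\,x(\Gamma^a,M).
\]
This construction is natural in isomorphisms, so $h$ is an operator of degree $-1$ on $\ker\rho$. By \eqref{eq:marked},
\[
(h\delta x)(\Gamma,M)=\sum_{a}\sum_{e}\frac{\partial}{\partial\varepsilon_{e_0}}\,\varepsilon_e\,(c_e\sigma_a)^*\,x(\Gamma^a/e,M),
\]
where $e$ runs over the unmarked inner edges of $\Gamma^a$.

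One of these edges is $e_0$, because $v$ is not univalent and $w$ is bivalent. We have $\Gamma^a/e_0=\Gamma$ and $c_{e_0}\sigma_a=\mathrm{id}$, so this term equals $x(\Gamma,M)$.

The others are exactly the unmarked inner edges of $\Gamma$, because their endpoints and the valences of the old vertices have not changed. For such an edge, $\Gamma^a/e=(\Gamma/e)^a$ and $c_e\sigma_a=\sigma_ac_e$, while $\varepsilon_e$ anticommutes with $\partial/\partial\varepsilon_{e_0}$. These terms add up to $-(\delta hx)(\Gamma,M)$.

We conclude that $h\delta+\delta h=N$. Since $N$ is invertible on $\ker\rho$ and commutes with $\delta$, every cocycle is exact.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The anomaly does not depend on $n$}\label{sec:anomaly}

The second half of the main result says that the heat kernel integrals lift to the de Rham model.

\begin{thm}\label{thm:anomaly}
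For $m,n\geq0$, there is a Maurer--Cartan element $\widetilde\alpha\in\fr'$ such that $\rho(\widetilde\alpha)=\alpha_{m,n}$ and $\pi(\widetilde\alpha)=\alpha_{m,0}$.
\end{thm}

The lift is obtained by allowing an arbitrary form in place of $f\vol$ in \eqref{eq:alpha}. The Maurer--Cartan equation follows from Stokes' theorem, as do the quadratic identities in \cite{Wan,BHP}.

\subsection{The boundary of Schwinger space}

Let $\overline S_\Gamma$ be the compact manifold with corners obtained from the simplex in the variables $s_e$ by blowing up its faces. It is a permutohedron. Its strata correspond to flags of sets of edges
\[
\emptyset=\gamma_0\subsetneq\gamma_1\subsetneq\dots\subsetneq\gamma_{q+1}=E.
\]
Near such a stratum, $s_e=r_js_e'$ for $e\in\gamma_j\setminus\gamma_{j-1}$. Here the $s'_e$ are positive, and $r_j=\xi_j\xi_{j+1}\cdots\xi_q$, where the $\xi_i\geq0$ are the boundary coordinates. The facet of a single set $\gamma$, which need not be connected, is $\overline S_{\Gamma/\gamma}\times\overline S_\gamma$.

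Since each $\kappa_t$ is a section, pullback along $\kappa$ is an $\Omega(B)$-linear cochain map from $\Omega(C)$ to forms on $S_\Gamma$ with values in $\Omega(B)$. We may therefore regard
\[
U_\Gamma=\Pf_\Gamma^{\,m}\wedge\,\kappa^*
\]
as a closed form on $S_\Gamma$, of total degree zero, with values in $\Det(H)^{\otimes m}\otimes\cR(\Gamma)$. Analytic statements about $U_\Gamma$ are understood after evaluation on an element of $\Omega(C)$.

\begin{lmm}\label{lmm:facet}
The form $U_\Gamma$ extends smoothly to $\overline S_\Gamma$. On the facet of a connected $\gamma$ it restricts to $U_{\Gamma/\gamma}\circ U_\gamma$. Its integral over the facet of a disconnected $\gamma$ is zero.
\end{lmm}

\begin{proof}
Near a stratum, choose a basis of $H$ adapted to the subspaces of cycles supported on the $\gamma_j$. Say that a basis vector $b$ has level $j$ if $\gamma_j$ is the first set that supports it. The restrictions of the vectors of level $j$ to $\gamma_j\setminus\gamma_{j-1}$ are linearly independent.

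For $b$ of level $j$, the vectors $sb/r_j$ and $tb/r_j^2$ are smooth up to the stratum. On the stratum they are the restrictions of $s'b$ and $(s')^2b$ to $\gamma_j\setminus\gamma_{j-1}$. The vectors $sb/r_j$ thus remain independent, so the map $s\mapsto sH$ extends smoothly, and so does $\Pf_\Gamma$.

The current $k=\kappa_t(p)$ is determined by the equations $\partial k=p$ and $\langle tb/r_j^2,k\rangle=0$. On the stratum, the matrix $\langle tb/r_j^2,b'\rangle$ is block triangular with positive definite diagonal blocks. It is therefore invertible, and $\kappa$ extends smoothly as well.

Now consider the facet of $\gamma$. There $sH$ is the orthogonal sum of $s'H_\gamma$ and $s'H_{\Gamma/\gamma}$, so the Euler forms multiply. The equations for $k$ say that its restriction to $\gamma$ is orthogonal to $H_\gamma$, and that its image in $C_{\Gamma/\gamma}$ is orthogonal to $H_{\Gamma/\gamma}$, in the respective metrics.

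If $\gamma$ is connected, this says that $\kappa$ is the composite $B_\Gamma\to C_\Gamma/H_\gamma\to C_\Gamma$ of the base changes of the sections for $\Gamma/\gamma$ and for $\gamma$. Pulling back forms gives the composition \eqref{eq:comp}.

If $\gamma$ is disconnected, then $sH$ and $\kappa$ are unchanged when the components of $\gamma$ are rescaled separately. So $U_\Gamma$ is pulled back from a manifold of smaller dimension than the facet, and its integral vanishes.
\end{proof}

We next fix the orientations. A transposition of two edges reverses the orientation of $S_\Gamma$ and acts by $-1$ on $\Det(E)^{-1}$. Hence the fundamental chain, tensored with a generator of $\Det(E)^{-1}$, is a permutation-invariant element $[E]$, defined up to one sign for each value of $|E|$. We place chains in nonpositive degrees, so $[E]$ has degree one. For a single edge we take $[E]=\varepsilon_e$.

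\begin{lmm}\label{lmm:signs}
The signs can be chosen so that $\partial[E]=-\sum_{\emptyset\neq\gamma\subsetneq E}[E\setminus\gamma]\times[\gamma]$.
\end{lmm}

\begin{proof}
By invariance, the coefficient of a facet is a sign $\lambda(i,j)$ that depends only on $i=|E\setminus\gamma|$ and $j=|\gamma|$. The equation $\partial^2=0$ gives
\[
\lambda(i+j,k)\,\lambda(i,j)=\lambda(i,j+k)\,\lambda(j,k).
\]
Choose the sign for $|E|=i+1$ inductively so that $\lambda(i,1)=-1$. The case $k=1$ then gives $\lambda(i,j+1)=\lambda(i,j)$, so $\lambda=-1$ always.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:anomaly}}

For every graph, including trees, set
\[
A(\Gamma)=\int_{[E_\Gamma]}U_\Gamma\ \in\ o_m(\Gamma)\otimes\cR(\Gamma).
\]
This is an element of $G(o_m\otimes\cR)$ of degree one. Since $U_\Gamma$ is closed and has degree zero, Stokes' theorem and Lemmas~\ref{lmm:facet} and~\ref{lmm:signs} give
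\[
\dd A+A\circ A=0.
\]
On a tree $U_\Gamma$ is constant, so the part of $A$ of loop order zero is $\mu$. Hence $\widetilde\alpha=A-\mu$ is a Maurer--Cartan element of $\fr$.

The degree of $A(\Gamma)$ in $\cR$ is $m\ell-\dim S_\Gamma$. If this is positive, then $\Pf_\Gamma^{\,m}=0$ and $A(\Gamma)=0$. If it is zero, then $\Pf_\Gamma^{\,m}$ is a top form, and $A(\Gamma)$ is a weighted average of the cochain maps $\kappa_t^*$. In that case $A(\Gamma)$ is a cocycle and sends $1$ to $\int\Pf_\Gamma^{\,m}$. This proves that $\widetilde\alpha\in\fr'$ and that $\pi(\widetilde\alpha)=\alpha_{m,0}$.

Finally, the degree is $-n\ell$ exactly when $|E_\Gamma|=d\ell+1$. In that case $\rho(A(\Gamma))$ is computed by evaluating $A(\Gamma)$ on $f\vol$. This is \eqref{eq:alpha}, with the orientations of Lemma~\ref{lmm:signs}. \qed

\section{Examples and applications}

We now derive the results stated in the introduction. We use the Goldman--Millson theorem in the following form \cite{DR}. Consider dg Lie algebras that are graded by positive loop order and complete for that grading. A map between them that is a quasi-isomorphism in each loop order induces a bijection on equivalence classes of Maurer--Cartan elements.

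Theorems~\ref{thm:main} and~\ref{thm:anomaly} therefore give a bijection
\begin{equation}\label{eq:bij}
\{\text{universal anomalies on }\RR^m\times\CC^n\}/{\sim}\ \ \cong\ \ \{\text{universal anomalies on }\RR^m\}/{\sim}
\end{equation}
that takes $\alpha_{m,n}$ to $\alpha_{m,0}$ and commutes with rescaling $\hbar$.

\subsection{Holomorphic theories}

\begin{thm}
Every universal anomaly $\alpha$ on $\CC^n$ is equivalent to $\alpha_{0,n}$ with $\hbar$ replaced by $c\hbar$, for a unique $c\in\CC$. The space $H^1(\GC_{0,n})$ is one-dimensional, and the class of the one-loop term of $\alpha$ determines $c$.
\end{thm}

\begin{proof}
In $\GC_0$ the degree of a graph is its number of edges. So there is nothing in degree zero, and degree one is spanned by the tadpole $\Delta$. Both $\delta\Delta$ and $\Delta\circ\Delta$ vanish, because the symbols $\varepsilon_e$ anticommute. The Maurer--Cartan elements are thus the multiples $c\Delta$, and no two are equivalent.

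The Schwinger space of the tadpole is a point, so $\alpha_{0,0}=\Delta$. Now apply \eqref{eq:bij} and Theorem~\ref{thm:main}. For the last assertion, note that an equivalence changes the one-loop term by a coboundary.
\end{proof}

The higher-loop terms of $\alpha_{0,n}$ need not vanish. The theorem says that they are the completion of the one-loop term demanded by consistency.

\subsection{One topological direction}

Only even loop orders occur in $\alpha_{1,n}$, because $\Pf_\Gamma=0$ for odd $\ell$.

\begin{thm}\label{thm:one}
Every universal anomaly $\alpha$ on $\RR\times\CC^n$ is equivalent to $\alpha_{1,n}$ with $\hbar^2$ replaced by $c\hbar^2$, for a unique $c\in\CC$. The space $H^1(\GC_{1,n})$ is one-dimensional and is spanned by the two-loop term of $\alpha_{1,n}$. If $\alpha$ has no one-loop term, then the class of its two-loop term determines $c$. In particular, $\alpha_{1,n}$ admits no universal quantization.
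\end{thm}

\begin{proof}
In $\GC_1$ the degree of a graph is its number of vertices minus one. Reversing a tadpole acts by $-1$ on $o_1$, so graphs with tadpoles contribute nothing. Thus there is nothing in degree zero. In degree one we have the graphs $\Theta_r$, with two vertices joined by $r$ edges. Exchanging the vertices acts by $(-1)^{r-1}$, so $r$ must be odd.

We use the classical argument for the uniqueness of the Moyal bracket; see \cite{Fle}. Let $V$ be an ordinary symplectic vector space, and let $\beta\in\GC_1$ have degree one. On exponentials of linear functions, $\mu+\beta$ acts as the bracket
\[
[e^\xi,e^\eta]=\chi(\{\xi,\eta\})\,e^{\xi+\eta},\qquad \chi(u)=u+\chi_3u^3+\chi_5u^5+\cdots.
\]
Here $\chi_r$ is a fixed nonzero multiple of the coefficient of $\Theta_r$, and we suppress $\hbar$. If $\beta$ is a Maurer--Cartan element, the Jacobi identity gives
\[
\chi(u)\chi(v-w)+\chi(v)\chi(w-u)+\chi(w)\chi(u-v)=0.
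\]
Differentiating in $w$ at $0$ gives $\chi(u-v)=\chi(u)\chi'(v)-\chi'(u)\chi(v)$. Differentiating this twice in $v$ at $0$ gives $\chi''=6\chi_3\chi$. So $\beta$ is determined by its coefficient of $\Theta_3$. The same computation over the dual numbers shows that every cocycle of degree one is a multiple of $\Theta_3$.

We now compute this coefficient for $\alpha_{1,0}$. For $\Theta_3$, the plane $sH\subset\RR^3$ has normal vector $(1/s_1,1/s_2,1/s_3)$. The unit normal sweeps out an octant of the sphere, and $sH$ is the tangent plane. By Gauss--Bonnet,
\begin{equation}\label{eq:quarter}
\int\Pf_{\Theta_3}=\pm\tfrac28=\pm\tfrac14.
\end{equation}
This is nonzero. Hence $\Theta_3$ spans $H^1(\GC_1)$, and the rescalings of $\alpha_{1,0}$ are all the Maurer--Cartan elements. Now apply \eqref{eq:bij} and Theorem~\ref{thm:main}.

Finally, suppose that $e^g$ relates two anomalies with no one-loop terms. Then the one-loop part of $g$ is closed, so the two-loop terms differ by a coboundary.
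\end{proof}

\begin{rmk}
The maps of Theorem~\ref{thm:main} and their proof are defined over $\mathbb{Q}$, and so are $\alpha_{0,0}$ and $\alpha_{1,0}$. Hence $\alpha_{0,n}$ and $\alpha_{1,n}$ are equivalent to anomalies with rational coefficients. Any irrational numbers in \eqref{eq:alpha} can be removed by a change of scheme.
\end{rmk}

The de Rham model also gives a simple representative of the two-loop class. For $n\geq1$, let $\Gamma_n$ consist of two vertices joined by one edge and by two paths of $n+1$ edges each. Let $p_1,\dots,p_n$ and $p_1',\dots,p_n'$ be the momenta entering at the interior vertices of the two paths. For points $t,t'$ of the standard simplex $\Sigma^n$, let $k(t,t')$ be the unique choice of edge momenta, with the given vertex momenta, such that $\sum t_ek_e=0$ along the first path and $\sum t_e'k_e=0$ along the second.

\begin{prp}\label{prp:twoloop}
The two-loop anomaly on $\RR\times\CC^n$ is cohomologous to the element supported on $\Gamma_n$ and given there by
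\[
f\longmapsto\pm\frac1{12}\,\det(p_1,\dots,p_n)\,\det(p'_1,\dots,p'_n)\int_{\Sigma^n\times\Sigma^n}f\big(k(t,t')\big)\,\dd^nt\,\dd^nt'.
\]
\end{prp}

\begin{proof}
Let $\Gamma$ be a subdivision of $\Theta_3$. Then $S_\Gamma$ is the product of $S_{\Theta_3}$, which records the total lengths $T_1,T_2,T_3$ of the three paths, with three open simplices. Let $\psi$ be a compactly supported $2$-form on $S_{\Theta_3}$, valued in $\Det(H)$ and invariant under $\Aut\Theta_3$, with the same integral as in \eqref{eq:quarter}. Set
\[
\beta_\psi(\Gamma)=\int_{[E_\Gamma]}\psi\wedge\kappa^*
\]
on subdivisions of $\Theta_3$, and set $\beta_\psi=0$ on all other graphs. As in Section~\ref{sec:anomaly}, $\beta_\psi$ lies in $\fr'$.

We claim that $\beta_\psi$ is a cocycle. Apply Stokes' theorem to a subdivision $\Gamma$. If $\gamma$ contains a whole path, then $\psi$ vanishes near the facet of $\gamma$. Otherwise $\gamma$ is a forest, and on the facet the integrand does not depend on $S_\gamma$. So only single edges contribute, and they give $(\dd+\delta)\beta_\psi(\Gamma)=0$. On any other graph the equation follows from Lemma~\ref{lmm:delta}, because no contraction of an inner edge produces a subdivision of $\Theta_3$.

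The section $\kappa$ is smooth as long as at most one $T_i$ vanishes. We may therefore let $\psi$ tend to three point masses of weight $\pm\frac1{12}$, at $T=(1,1,0)$ and its permutations. The limit $\beta$ is a cocycle in $\fr'$ with the same image under $\pi$ as the two-loop part of $\widetilde\alpha$. By Theorem~\ref{thm:main} the two are cohomologous.

It remains to compute $\rho(\beta)$, which is supported where the dimensions of the three simplices add up to $2n$. At $T=(1,1,0)$, the section $\kappa$ is defined by the vanishing of the weighted mean momentum along the first two paths. Take as loop momenta the momenta of the first edges of these paths. Each depends only on the simplex of its own path. So the first two simplices must have dimension $n$, and the third is a point. On the first path the loop momentum is $\pm\sum_{j=1}^nt_j(p_1+\dots+p_j)$, whose Jacobian is $\pm\det(p_1,\dots,p_n)$. The second path is the same.
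\end{proof}

\subsection{Two or more topological directions}

For $m\geq2$ we have $\alpha_{m,n}=0$, by \cite{BG,WW}. We recall the reason, following \cite{BH}. Let $L$ be the Gram matrix of $\sum t_ek_e^2$ on $H$, and put $\omega=L^{-1}\dd L$. The bundle $sH$ has connection form $\frac12\omega$ and curvature $-\frac14\omega^2$. Traces of positive even powers of $\omega$ vanish, so the curvature has determinant zero. Thus $\Pf_\Gamma^{\,2}=0$ for $\ell\geq1$.

We need two results from \cite[Proposition 3.4 and Theorem 1.1]{Wil}.
\begin{enumerate}
\item The cohomology of $\GC_m$ is the direct sum of two parts. One is the cohomology of the subalgebra of graphs without tadpoles and with all valences at least three. The other has as a basis the $j$-gons with $j\equiv2m+1 \bmod 4$, in degree $j-m$.
\item For $m=2$, the zeroth cohomology of that subalgebra is the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$.
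\end{enumerate}

\begin{thm}
Let $m\geq2$ and $n\geq0$. Homotopy classes of universal quantizations for the heat kernel master equation on $\RR^m\times\CC^n$ form a torsor for
\[
\begin{cases}
\mathrm{GRT}_1(\CC)&\text{if } m=2,\\
\CC&\text{if } m\equiv3 \bmod 4,\\
\text{the trivial group}&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
A universal quantization exists, since $\alpha_{m,n}=0$. The homotopy classes form a torsor for $\exp H^0(\GC_{m,n})$, and Theorem~\ref{thm:main} identifies this group with $\exp H^0(\GC_m)$. A polygon contributes in degree zero exactly when $m\equiv2m+1$, that is, $m\equiv3\bmod4$. For $m=2$ the claim now follows from (2). For $m\geq3$, a graph with all valences at least three has $|E|\leq3\ell-3$. Its degree $|E|-m\ell$ is then negative, so only the polygon can contribute.
\end{proof}

For $m=2$ the first ambiguity appears at three loops and corresponds to the tetrahedron. For $m\equiv 3\bmod4$ the ambiguity is a one-loop counterterm with $m+n$ vertices. In ordinary Chern--Simons theory it is a multiple of $\mathrm{tr}_{\mathrm{ad}}(A^3)$, which for a simple Lie algebra shifts the level.

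\subsection{Hamiltonian partial differential equations}

Theorem~\ref{thm:main} also has content for negative $m$. Take $d=2$ and $V=T^*[1]W$ for a vector space $W$. Then $\Loc(V)$ consists of variational polyvector fields in $n$ independent variables, and the solutions of $\{I,I\}=0$ are Hamiltonian operators.

For $n=0$, the space $H^0(\GC_2)$ gives Kontsevich's flows on Poisson structures \cite{Kon}. One may ask for similar flows on Hamiltonian operators; see \cite{BK}. They would be classified by $H^0(\GC_{2-n,n})\cong H^0(\GC_{2-n})$. This group vanishes for $n\geq1$, since $\GC_m$ has nothing in degree zero when $m\leq1$. So every universal flow of positive loop order on Hamiltonian operators is induced by a change of variables.

\begin{thebibliography}{BGKWY}

\bibitem[BG]{BG} P.-H. Balduf and D. Gaiotto, \emph{Combinatorial proof of a non-renormalization theorem}, arXiv:2408.03192.

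\bibitem[BH]{BH} P.-H. Balduf and S. Hu, \emph{The topological form is the Pfaffian form}, arXiv:2503.09558.

\bibitem[BK]{BK} A. Bouisaghouane and A. V. Kiselev, \emph{Do the Kontsevich tetrahedral flows preserve or destroy the space of Poisson bi-vectors?}, arXiv:1609.06677.

\bibitem[BHP]{BHP} F. Brown, S. Hu, and E. Panzer, \emph{Unstable cohomology of $\mathsf{GL}_{2n}(\mathbb{Z})$ and the odd commutative graph complex}, arXiv:2406.12734.

\bibitem[BGKWY]{BGKWY} K. Budzik, D. Gaiotto, J. Kulp, J. Wu, and M. Yu, \emph{Feynman diagrams in four-dimensional holomorphic theories and the Operatope}, arXiv:2207.14321.

\bibitem[Cos]{Cos} K. Costello, \emph{Renormalization and effective field theory}, Amer. Math. Soc., 2011.

\bibitem[Dol]{Dol} V. Dolgushev, \emph{Stable formality quasi-isomorphisms for Hochschild cochains}, arXiv:1109.6031.

\bibitem[DR]{DR} V. Dolgushev and C. Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra 430 (2015).

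\bibitem[Fle]{Fle} P. Fletcher, \emph{The uniqueness of the Moyal algebra}, Phys. Lett. B 248 (1990).

\bibitem[GKW]{GKW} D. Gaiotto, J. Kulp, and J. Wu, \emph{Higher operations in perturbation theory}, arXiv:2403.13049.

\bibitem[GK]{GK} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998).

\bibitem[GWW]{GWW} Z. Gui, M. Wang, and B. R. Williams, \emph{Higher-dimensional chiral algebras in the Jouanolou model and free-field realization}, arXiv:2510.26608.

\bibitem[GRW]{GRW} O. Gwilliam, E. Rabinovich, and B. R. Williams, \emph{Quantization of topological-holomorphic field theories: local aspects}, arXiv:2107.06734.

\bibitem[Kha]{Kha} A. Z. Khan, \emph{Failure of chiral formality}, arXiv:2612.36115.

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Formality conjecture}, in Deformation theory and symplectic geometry, Kluwer, 1997.

\bibitem[LLC]{LLC} B. Li, K. Liu, and C.-M. Chang, \emph{Holomorphic Feynman diagrams in four dimensions and the quantum BPS ring}, arXiv:2611.24160.

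\bibitem[Li]{Li} S. Li, \emph{Vertex algebras and quantum master equation}, J. Differential Geom. 123 (2023).

\bibitem[Mor]{Mor} K. Morand, \emph{M. Kontsevich's graph complexes and universal structures on graded symplectic manifolds}, arXiv:1908.08253.

\bibitem[Wan]{Wan} M. Wang, \emph{Feynman graph integrals on $\CC^d$}, Comm. Math. Phys. 406 (2025), 116.

\bibitem[WW]{WW} M. Wang and B. R. Williams, \emph{On the renormalization and quantization of topological-holomorphic field theories}, arXiv:2407.08667.

\bibitem[Wil1]{Wil} T. Willwacher, \emph{M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015).

\bibitem[Wil2]{Wil2} T. Willwacher, \emph{The oriented graph complexes}, arXiv:1308.4006.

\bibitem[\v{Z}iv]{Ziv} M. \v{Z}ivkovi\'c, \emph{Multi-directed graph complexes and quasi-isomorphisms between them I: oriented graphs}, arXiv:1703.09605.

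\end{thebibliography}

\end{document}
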